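# Private Aggregation on Trust Graphs with Artificial Noise Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Differential privacy on a trust graph protects each user's data from the coalition of all parties that the user does not trust. For the task of summing $n$ inputs, earlier work placed the optimal mean squared error between the packing number and the fractional domination number of the graph. These can differ by a factor of order $\sqrt n$, and closing the gap was left open. We let each user's trusted ("friendly") neighbors generate artificial noise, correlated so that no coalition can remove it although most of it cancels in the sum. Under $\rho$-zero-concentrated differential privacy, this gives error arbitrarily close to $\vartheta/(2\rho)$, where $\vartheta$ is the Lovász number of the square of the trust graph. Conversely, every protocol has error at least $(1-o(1))\vartheta/(2\rho)$ when $\rho\to0$ and $\rho\vartheta\to\infty$. Under $(\epsilon,\delta)$-differential privacy with fixed $\epsilon$ and $\delta>0$, the optimal error is $\Theta(\vartheta)$. For $\delta=0$ we determine it to within a factor $\mathcal O(\log n)$. The results extend to users who must be protected from several coalitions. They are information-theoretic: the setup phase of the protocol is not efficient.

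## I. Introduction

Differential privacy [1] allows a statistic to be published while limiting what it reveals about any one person. Its cost depends on whom the participants trust. If they all trust one curator, a sum of $n$ bounded inputs can be released with constant mean squared error. If they trust nobody, the error is $\Omega(n)$ [2], [3]. Many situations lie in between, since people share data with a few friends or institutions but not with everyone.

Ghazi, Kumar, Manurangsi, and Wang [4] modeled this with a trust graph $G$, in which each user needs privacy against the coalition of all of her non-neighbors. They gave a protocol with error $\mathcal O(\lambda(G)/\epsilon^2)$, where $\lambda(G)$ is the fractional domination number. For constant $\epsilon$ they proved the lower bound $\Omega(\pi(G))$, where $\pi(G)$ is the largest number of disjoint closed neighborhoods. The ratio of these bounds can be of order $\sqrt n$, and they asked whether the gap can be closed. We know of no later improvement to either bound. Related work generates the noise in a distributed way [5], or adds pairwise masks that cancel in the sum [6], [7]. When every two neighborhoods intersect, the secure computation theorem of Hirt and Maurer [8] lets the users simulate a curator, but it does not apply to general graphs.

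This paper asks for the optimal error on an arbitrary trust graph. We borrow our terminology from Soltani, Goeckel, Towsley, Bash, and Guha [9], who studied an analogous use of noise in covert wireless communication. There, friendly nodes emit Gaussian noise that does not depend on the message, placed so that every adversary suffers from it far more than the receiver, Bob, does. They switch on one friendly node per adversary. On a trust graph, that rule amounts to adding noise at a dominating set, as in [4], and Bob pays for each active node separately. We also use friendly, data-independent noise with one component per adversary, but we correlate the components. Two components may interact whenever some friendly node is allowed to see both. The same observation underlies the multiplication of replicated secret shares in [10].

In Section III we show that the best noise of this kind has total variance proportional to the Lovász number [11] $\vartheta=\vartheta(G^2)$, and that the friendly nodes can generate it without exposing it. Conversely, we show that every private protocol, with any amount of interaction, yields an orthogonal representation of $G^2$, which forces a matching error. The converse builds on the conditional independence of two parties given their transcript, used for privacy lower bounds in [12]. One always has $\pi(G)\le\vartheta\le\lambda(G)$. There are graphs on which these three numbers are $\mathcal O(\log n)$, $\Theta(n^{1/4})$, and $\Theta(n^{1/2})$, so both earlier bounds improve by polynomial factors.

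Section IV treats users who face several possible coalitions. This includes the robust model of [4], in which some unknown neighbors are compromised. Section V discusses the results and their limits, and Section VI concludes.

## II. System Model, Definitions, and Metrics

### A. System Model

There is a set $V$ of $n\ge2$ users, and user $v$ holds an input $x_v\in[0,1]$. Inputs in $[0,\Delta]$ multiply all errors by $\Delta^2$. A receiver, Bob, has no input and is trusted by nobody. He outputs an estimate $\hat S$ of $S=\sum_v x_v$, so the estimate is effectively public.

The parties have independent private randomness and communicate in synchronous rounds, over private pairwise channels and by broadcast. Messages may be real numbers. The number of rounds may be random but is almost surely finite. All parties follow the protocol, and their computing power is unlimited.

The trust graph $G$ on $V$ is known to everyone. The *friendly nodes* of $v$ form her closed neighborhood $N_v$, which contains $v$. The *coalition against $v$* consists of Bob and all users outside $N_v$. Its *view* comprises its members' inputs, randomness, and messages. In the graph $G^2$, distinct users $u$ and $v$ are adjacent if and only if $N_u\cap N_v\neq\emptyset$.

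### B. Definitions

**Definition 1 (Privacy).** Let $P$ and $P'$ be the laws of the view of the coalition against $v$, for two input vectors that differ only at $v$. A protocol is *$(\epsilon,\delta)$-private* [4] if $P(A)\le e^\epsilon P'(A)+\delta$ for every event $A$. It is *$\rho$-concentrated private* [13] if the Rényi divergences satisfy $D_\alpha(P\|P')\le\rho\alpha$ for every $\alpha>1$. In each case the condition must hold for all $v$ and all such pairs of inputs.

**Definition 2 (Accuracy).** The *error* of a protocol is $\sup_x\mathbb E[(\hat S-S)^2]$. We write $E^*_{\epsilon,\delta}$ and $E^*_\rho$ for its infimum over the protocols that satisfy the respective privacy condition.

We use three facts from [13].

- Adding $\mathcal N(0,\sigma^2)$ noise to an input in $[0,1]$ is $1/(2\sigma^2)$-concentrated private.
- $(\epsilon,0)$-privacy implies $(\epsilon^2/2)$-concentrated privacy.
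- $\rho$-concentrated privacy implies $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-privacy.

We also use two properties of the Lovász number $\vartheta$ of a graph, which Appendix A derives from [11]. First, for every $\gamma>0$ there is a positive definite matrix $Q$ with

$$
Q_{vv}=1,\qquad Q_{uv}=0\ \text{ for distinct non-adjacent }u,v,\qquad \mathbf 1^TQ^{-1}\mathbf 1\le(1+\gamma)\vartheta. \tag{1}
$$

Second, there are weights $w_v\ge0$ that sum to $\vartheta$, sum to at most one over every clique, and satisfy

$$
\sum_v w_v\,|\langle f,e_v\rangle|\le\sqrt\vartheta\,\|f\|. \tag{2}
$$

Here $f$ and the $e_v$ are any vectors in a real Hilbert space such that $\|e_v\|\le1$ and $e_u\perp e_v$ for all distinct non-adjacent $u,v$.

The constants in our asymptotic notation never depend on the graph.

## III. Single Coalition Scenario

In this section each user faces one coalition, and $\vartheta=\vartheta(G^2)$. Theorem 1.1 covers concentrated privacy, and Theorem 1.2 covers $(\epsilon,\delta)$-privacy. Both use the same construction. The friendly nodes first sample a Gaussian vector whose inverse covariance is proportional to the matrix $Q$ in (1). Each user then broadcasts her input masked by her own coordinate. A coalition faces the conditional variance of one coordinate, while Bob faces only the variance of the sum.

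### A. Single Coalition Scenario and Concentrated Privacy

**Theorem 1.1.** *For every trust graph and every $0<\rho\le1$, $E^*_\rho\le\vartheta/(2\rho)$. Conversely,*

$$
E^*_\rho\ge\left(\frac{(1-\sqrt{\rho/2})\,\vartheta}{4+\sqrt{(e^{2\rho}-1)\vartheta}}\right)^2. \tag{3}
$$

*Hence $E^*_\rho=\Theta(\vartheta/\rho)$ for $1/\vartheta\le\rho\le1$, and $E^*_\rho=(1+o(1))\vartheta/(2\rho)$ when $\rho\to0$ and $\rho\vartheta\to\infty$.*

**Proof.** *(Achievability)*

**Construction:** Fix $\sigma,\gamma>0$ and $p,\eta\in(0,1)$. Let $Q$ satisfy (1) for $G^2$, put $L=3n\max\{1,\sigma\}$, and take any $B\ge4L/(\eta p)$. For each unordered pair of distinct users $u,v$ with $Q_{uv}\ne0$, the set $N_u\cap N_v$ is nonempty. Assign the pair to one node of that set, and let $\mathcal P_i$ be the set of pairs assigned to node $i$.

The *setup phase* does not use the inputs. It repeats the following trial with fresh randomness until every node accepts.

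1. Each user $v$ draws $z_v$ uniformly from $[-B,B]$ and sends it to the nodes in $N_v$.
2. Each node $i$ broadcasts "accept" with probability

$$
A_i(z)=\exp\Bigg(-\frac{z_i^2}{2\sigma^2}-\sum_{\{u,v\}\in\mathcal P_i}\frac{Q_{uv}z_uz_v+B^2}{\sigma^2}\Bigg), \tag{4}
$$

and otherwise broadcasts "reject".

Node $i$ knows every coordinate that appears in (4). Also $0<A_i(z)\le1$, because $|Q_{uv}|\le1$. The phase therefore ends almost surely. The vector $z$ of the successful trial has density proportional to $\prod_iA_i(z)$, and hence to

$$
\exp\left(-\frac{z^TQz}{2\sigma^2}\right),\qquad z\in[-B,B]^n. \tag{5}
$$

In the *transmission phase*, user $v$ sets $\xi_v=z_v$ with probability $(1-p)(1-|z_v|/B)$. Otherwise she *replaces* her noise by drawing $\xi_v$ uniformly from $[0,L)$. She then broadcasts

$$
y_v=(x_v+\xi_v)\bmod L.
$$

The rare replacements smooth out the effect of truncating the Gaussian. Bob takes the representative of $\sum_vy_v$ modulo $L$ that lies in $[(n-L)/2,(n+L)/2)$, and clips it to $[0,n]$.

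**Analysis:** *(Privacy)* Fix $v$. Give the coalition the following side information $R$:

- all failed trials in full;
- the coordinates $z_u$, $u\ne v$, of the successful trial;
- the acceptance randomness of the nodes outside $N_v$ in that trial;
- the transmission-phase randomness of all users other than $v$.

The law of $R$ does not depend on the inputs. The view is a function of $R$, the other inputs $x_{-v}$, and $y_v$. It thus suffices to prove that $y_v$ is private given every value of $R$.

The failed trials are independent of the successful one. For $i\notin N_v$, the function $A_i$ does not involve $z_v$, so the acceptance randomness of $i$ says nothing more about $z_v$ once $z_{-v}$ is given. By (5) and $Q_{vv}=1$, the law of $z_v$ given $R$ is therefore $\mathcal N(\mu,\sigma^2)$ conditioned on $[-B,B]$, where $\mu=-\sum_{u\ne v}Q_{uv}z_u$.

Let $\varphi$ be the $\mathcal N(0,\sigma^2)$ density. For a function $F$ on the real line, write $F^\circ(y)=\sum_{j\in\mathbb Z}F(y+jL)$. Appendix B shows that, for every $\mu$, the conditional density of $\xi_v\bmod L$ has the form

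$$
h(y)=\omega\,\varphi^\circ(y-\mu)+r(y),\qquad (1-\eta)\frac bL\le r(y)\le(1+\eta)\frac bL, \tag{6}
$$

for some numbers $\omega\in[0,1]$ and $b\ge p$.

Given $R$, the density of $y_v$ is $h(y-x_v)$. This is a mixture of two mechanisms, with weights that do not depend on $x_v$. The first is the Gaussian mechanism followed by reduction modulo $L$, and it is $1/(2\sigma^2)$-concentrated private. The second has likelihood ratios at most $(1+\eta)/(1-\eta)$.

Choose $\sigma^2=1/(2\rho)$, and choose $\eta$ so that $\frac12\ln^2\frac{1+\eta}{1-\eta}\le\rho$. Both mechanisms are then $\rho$-concentrated private. The quantity $e^{(\alpha-1)D_\alpha(P\|P')}$ is jointly convex in $(P,P')$, so the same holds for the mixture and for its average over $R$.

*(Accuracy)* Suppose that no user replaces her noise, and let $Z=\sum_vz_v$. If $|Z|<(L-n)/2$, then Bob's representative is $S+Z$, so $|\hat S-S|\le|Z|$. Otherwise $|\hat S-S|\le n\le(L-n)/2\le|Z|$. In all cases $|\hat S-S|\le n$. Thus, for every input,

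$$
\mathbb E[(\hat S-S)^2]\le\mathbb E[Z^2]+n^2\sum_v\left(p+\frac{\mathbb E|z_v|}{B}\right).
$$

As $B\to\infty$, the moments of (5) converge to those of $\mathcal N(0,\sigma^2Q^{-1})$. By (1), the right-hand side tends to a limit of at most

$$
(1+\gamma)\sigma^2\vartheta+n^3p. \tag{7}
$$

Since $\gamma$ and $p$ can be arbitrarily small, $E^*_\rho\le\sigma^2\vartheta=\vartheta/(2\rho)$.

*(Converse)* Consider any protocol with error $E$. Clipping does not increase the error, so we may assume $\hat S\in[0,n]$. We use only inputs in $\{0,1\}$.

For a user $v$ and fixed $x_{-v}$, let $P_0$ and $P_1$ be the densities of the coal's view under $x_v=0$ and $x_v=1$, where "coal" abbreviates the coalition against $v$ and the densities are taken with respect to a common dominating measure. Suppose that $\kappa>0$ and $\tau$ satisfy

$$
\int\frac{(P_1-P_0)^2}{tP_1+(1-t)P_0}\le\kappa^2,\qquad \frac12\int|P_1-P_0|\le\tau \tag{8}
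$$

for all $v$, all $x_{-v}$, and all $t\in[1/4,3/4]$. We show that

$$
(1-\tau)\vartheta\le(4+\kappa\sqrt\vartheta)\sqrt E. \tag{9}
$$

Draw the inputs independently, with $\mathbb P(x_v=1)=t_v\in[1/4,3/4]$, and put $s_v=t_v(1-t_v)$. Inner products and norms below are those of $L^2$ on the resulting probability space. Let $\mathcal F_v$ be the $\sigma$-field generated by $x_{-v}$ and the view of the coalition against $v$. Define

$$
m_v=\mathbb E[x_v-t_v\mid\mathcal F_v].
$$

By Bayes' rule, $m_v=s_v(P_1-P_0)/D$, where $D=t_vP_1+(1-t_v)P_0$. Moreover,

$$
\frac{s_v(P_1-P_0)^2}{D}=(1-t_v)P_1+t_vP_0-\frac{P_0P_1}{D},\qquad \frac{P_0P_1}{D}\ge\min\{P_0,P_1\}.
$$

Integrating, averaging over $x_{-v}$, and using (8) gives

$$
\|m_v\|\le\kappa s_v,\qquad \|m_v\|^2\le\tau s_v. \tag{10}
$$

Next, let $N_u\cap N_v=\emptyset$. Appendix C shows that $m_u$ is then $\mathcal F_v$-measurable. Also, $x_v$ is $\mathcal F_u$-measurable. Using these two facts in turn,

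$$
\langle m_u,m_v\rangle=\langle m_u,x_v-t_v\rangle=\langle x_u-t_u,x_v-t_v\rangle=0. \tag{11}
$$

Let $g(t)=\mathbb E[\hat S]$, a multilinear function of $t=(t_v)$, and let $f=\hat S-S$, so that $\|f\|\le\sqrt E$. Bob belongs to every coalition, so $\hat S$ is $\mathcal F_v$-measurable. Therefore

$$
\langle\hat S,m_v\rangle=\mathbb E[\hat S(x_v-t_v)]=s_v\,\frac{\partial g}{\partial t_v}.
$$

In addition, $\langle x_u,m_v\rangle=0$ for $u\ne v$, and $\langle x_v,m_v\rangle=\|m_v\|^2$. With $e_v=m_v/(\kappa s_v)$, we obtain from (10) that

$$
\frac{\partial g}{\partial t_v}=\frac{\langle f,m_v\rangle+\|m_v\|^2}{s_v}\le\kappa|\langle f,e_v\rangle|+\tau. \tag{12}
$$

By (10) and (11), the vectors $e_v$ meet the conditions of (2) for $G^2$. Hence

$$
\sum_vw_v\frac{\partial g}{\partial t_v}\le\kappa\sqrt{\vartheta E}+\tau\vartheta. \tag{13}
$$

Now move along the segment $t_v=1/4+\theta w_v/2$, $0\le\theta\le1$. It stays in $[1/4,3/4]^n$ because $w_v\le1$. By (13), $g$ increases along it by at most $(\kappa\sqrt{\vartheta E}+\tau\vartheta)/2$. On the other hand, $\mathbb E[S]$ increases by $\vartheta/2$, and $|g-\mathbb E[S]|\le\sqrt E$ at both ends. So $g$ increases by at least $\vartheta/2-2\sqrt E$. Comparing the two bounds proves (9).

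It remains to verify (8) for a $\rho$-concentrated private protocol. By convexity of $1/x$, the first integral is at most

$$
t\chi^2(P_0\|P_1)+(1-t)\chi^2(P_1\|P_0)\le e^{2\rho}-1,
$$

since $D_2=\ln(1+\chi^2)\le2\rho$. The relative entropy is at most $\rho$, so Pinsker's inequality allows $\tau=\sqrt{\rho/2}$. Substituting these values into (9) yields (3). ∎

### B. Single Coalition Scenario and $(\epsilon,\delta)$-Privacy

**Theorem 1.2.** *For every trust graph, $0<\epsilon\le1$, and $0\le\delta\le1/e$,*

$$
E^*_{\epsilon,\delta}\le\frac{\vartheta}{\epsilon^2}\min\left\{4\ln\frac1\delta,\ 9\ln\frac{24n^4}{\epsilon}\right\}. \tag{14}
$$

*Conversely, for all $\epsilon>0$ and $0\le\delta<1$,*

$$
E^*_{\epsilon,\delta}\ge\left(\frac{(1-\delta)e^{-\epsilon}\,\vartheta}{4+(e^\epsilon-1+\sqrt{8\delta})\sqrt\vartheta}\right)^2. \tag{15}
$$

*Hence $E^*_{\epsilon,\delta}=\Theta(\vartheta)$ for fixed $\epsilon>0$ and $\delta\in(0,1)$. For $\vartheta^{-1/2}\le\epsilon\le1$ and $0\le\delta\le\epsilon^2/e$, it lies between $\Omega(\vartheta/\epsilon^2)$ and $\mathcal O(\vartheta\log n/\epsilon^2)$.*

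**Proof.** *(Achievability)* For $\delta>0$, apply Theorem 1.1 with $\rho=\epsilon^2/(8\ln(1/\delta))$. Then $\rho+2\sqrt{\rho\ln(1/\delta)}\le\epsilon/8+\epsilon/\sqrt2<\epsilon$, which gives the first term in (14). For the second term we construct an $(\epsilon,0)$-private protocol.

**Construction:** Use the protocol of Theorem 1.1 with

$$
\Lambda=\ln(24n^4/\epsilon),\qquad \sigma^2=8\Lambda/\epsilon^2,\qquad p=n^{-3},\qquad \eta=\epsilon/4.
$$

In this case $L=3n\sigma$.

**Analysis:** *(Privacy)* It suffices to show that the density in (6) satisfies $h(y)\le e^\epsilon h(y+s)$ whenever $|s|\le1$. Put $T=\epsilon\sigma^2/2$. For $|t|\le T$,

$$
\ln\frac{\varphi(t)}{\varphi(t+s)}\le\frac{2T+1}{2\sigma^2}\le\epsilon.
$$

The terms of $\varphi^\circ(y-\mu)$ whose argument exceeds $T$ in absolute value sum to at most

$$
2\left(\varphi(T)+\frac1L\int_T^\infty\varphi\right)\le\frac{2}{\sigma}e^{-T^2/(2\sigma^2)}=\frac{2e^{-\Lambda}}{\sigma}=\frac{\epsilon p}{4L}.
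$$

Since $\omega\le1$ and $p\le b$, (6) gives

$$
h(y)\le e^\epsilon\omega\,\varphi^\circ(y+s-\mu)+\left(1+\frac\epsilon2\right)\frac bL.
$$

For $\epsilon\le1$ we have $1+\epsilon/2\le e^\epsilon(1-\epsilon/4)$. The last term is therefore at most $e^\epsilon r(y+s)$, as required.

*(Accuracy)* By (7), the infimum of the error is at most $8\Lambda\vartheta/\epsilon^2+1\le9\Lambda\vartheta/\epsilon^2$.

*(Converse)* We verify (8) and apply (9). Define

$$
u=(P_1-e^\epsilon P_0)_++(P_0-e^\epsilon P_1)_+.
$$

Privacy gives $\int u\le2\delta$, and pointwise $|P_1-P_0|\le(e^\epsilon-1)\min\{P_0,P_1\}+u$. For $t\in[1/4,3/4]$, the mixture $D=tP_1+(1-t)P_0$ satisfies $D\ge\min\{P_0,P_1\}$ and $4D\ge u$. By Minkowski's inequality,

$$
\left(\int\frac{(P_1-P_0)^2}{D}\right)^{1/2}\le e^\epsilon-1+\sqrt{8\delta}.
$$

Finally, with $A=\{P_0<P_1\}$,

$$
1-\frac12\int|P_1-P_0|=P_0(A)+P_1(A^c)\ge P_0(A)+e^{-\epsilon}(P_0(A^c)-\delta)\ge(1-\delta)e^{-\epsilon}.
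$$

So (8) holds with $\kappa=e^\epsilon-1+\sqrt{8\delta}$ and $1-\tau=(1-\delta)e^{-\epsilon}$, and (15) follows. ∎

## IV. Multiple Coalitions Scenario

A user may not know which of her friends are reliable. We now give each user $v$ a nonempty family $\mathcal H_v$ of subsets of $V$, each containing $v$. For every $H\in\mathcal H_v$, Definition 1 must hold for $x_v$ against the coalition of Bob and $V\setminus H$. The robust model of [4] is the case where $\mathcal H_v$ consists of the sets obtained from $N_v$ by deleting up to a prescribed number of neighbors.

Let $\Gamma$ be the graph whose vertices are the pairs $j=(v,H)$ with $H\in\mathcal H_v$. Two distinct pairs are adjacent when their sets intersect. Write $J_v$ for the set of pairs that belong to user $v$. It is a clique, since all of its sets contain $v$.

**Theorem 2.** *For arbitrary families $\mathcal H_v$, the achievability bounds and the converses of Theorems 1.1 and 1.2 hold with $\vartheta=\vartheta(\Gamma)$, where $n$ is still the number of users.*

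**Proof.** *(Achievability)*

**Construction:** Take $Q$ from (1) for $\Gamma$. In each trial, for every $j=(v,H)$, user $v$ draws $z_j$ uniformly from $[-B,B]$ and sends it to $H$. Each pair of distinct vertices with a nonzero entry of $Q$ is assigned to a node that lies in both sets. In (4), the term $z_i^2$ becomes $\sum_{j\in J_i}z_j^2$. The accepted vector again has density (5), now indexed by the vertices of $\Gamma$.

User $v$ sets $\xi_v=\sum_{j\in J_v}z_j$ with probability $(1-p)\prod_{j\in J_v}(1-|z_j|/B)$, and otherwise draws $\xi_v$ uniformly from $[0,L)$. The broadcasts and Bob's estimate are unchanged.

**Analysis:** *(Privacy)* Fix $j=(v,H)$. Define $R$ as before, with $z_j$ as the only hidden coordinate and $H$ in place of $N_v$. No node outside $H$ receives $z_j$ or uses it in its acceptance test. Given $R$, the variable $z_j$ is therefore a truncated Gaussian as before.

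User $v$ keeps her noise with probability $k_0(1-|z_j|/B)$, where $k_0\le1-p$ is determined by $R$. The kept noise is $z_j$ plus a shift determined by $R$. Appendix B covers every such $k_0$, so (6) holds up to this shift. Both privacy analyses use only (6).

*(Accuracy)* Now $Z=\sum_jz_j$, and user $v$ replaces her noise with probability at most $p+\sum_{j\in J_v}\mathbb E|z_j|/B$. This tends to $p$ as $B\to\infty$, so (7) holds.

*(Converse)* For $j=(v,H)$, let $\mathcal F_j$ be generated by $x_{-v}$ and the view of the corresponding coalition, and put $m_j=\mathbb E[x_v-t_v\mid\mathcal F_j]$. Non-adjacent vertices have disjoint sets and hence belong to different users. The proofs of (10), (11), and (12) thus apply to the $m_j$.

Take the weights $w_j$ of (2) for $\Gamma$, and set $W_v=\sum_{j\in J_v}w_j$. Then $W_v\le1$ because $J_v$ is a clique, and $\sum_vW_v=\vartheta$. Multiplying (12) by $w_j$ and summing over $j$ gives (13) with $W_v$ in place of $w_v$. The segment $t_v=1/4+\theta W_v/2$ then gives (9). ∎

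## V. Discussion

### A. Comparison with the earlier bounds

The number $\lambda(G)$ is the minimum of $\sum_ia_i$ over $a\ge0$ with $\sum_{i\in N_v}a_i\ge1$ for all $v$. The users who trust a given node form a clique of $G^2$, so any feasible $a$ is a fractional clique cover of $G^2$. Also, $\pi(G)$ is the independence number of $G^2$. The Lovász number lies between the independence number and the fractional clique cover number [11], so $\pi(G)\le\vartheta\le\lambda(G)$.

For a first separation, arrange $n=k^2$ users in a square, and let each trust her row and column. Then $\lambda(G)=k^2/(2k-1)>\sqrt n/2$. However, $G^2$ is complete, so $\vartheta=1$. This example could also be handled by secure computation [8].

For a second separation, let $K$ be a uniformly random graph on $k$ vertices. With high probability, $K$ has no isolated vertex, its cliques and independent sets have size $\mathcal O(\log k)$, and $\vartheta(K)=\Theta(\sqrt k)$ [14]. Take as users the vertices and the edges of $K$, so that $n=\Theta(k^2)$. Let each vertex and each of its incident edges trust one another, and let all edges trust one another.

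Then $G^2$ is $K$ together with vertices that are adjacent to everything, and these change neither the independence number nor $\vartheta$. Each node is trusted by at most two vertices of $K$, so $k/2\le\lambda(G)\le k$. Consequently,

$$
\pi(G)=\mathcal O(\log n),\qquad \vartheta=\Theta(n^{1/4}),\qquad \lambda(G)=\Theta(n^{1/2}).
$$

Both bounds of [4] are polynomially loose on this graph, even for $\delta=0$. Simulating one curator for each group of pairwise intersecting neighborhoods would need $\Omega(\sqrt n/\log n)$ groups, so it does not attain $\vartheta$ either.

### B. Assumption of unlimited setup time

A trial succeeds with probability at most $e^{-qB^2/\sigma^2}$, where $q$ is the number of assigned pairs. The setup is therefore impractical as it stands. It can be run before the data exist, and afterwards each user sends one message.

The setup cannot be replaced by linear mixing of independent Gaussian samples. Suppose that Bob's error is a sum of independent Gaussian terms, one known to each node. The coalition against $v$ can subtract the terms outside $N_v$, so the variances inside $N_v$ must total at least $1/(2\rho)$. This forces error at least $\lambda(G)/(2\rho)$. The rejection step escapes this bound because the local quadratic forms in (4) may be indefinite, although their sum is positive definite.

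### C. Remaining gaps

For $\delta=0$, and for $\delta$ that vanishes with $n$, our bounds differ by a logarithmic factor. We do not know whether that factor is necessary. When $\lambda(G)$ is within a logarithmic factor of $\vartheta$, the pure-privacy protocol of [4] can be better than (14). We also do not claim tightness when $\rho$ is much smaller than $1/\vartheta$, where it can pay to ignore some users altogether.

## VI. Conclusion

The cost of private summation on a trust graph is governed by the Lovász number of the graph's square. Correlated artificial noise from friendly nodes achieves error $\vartheta/(2\rho)$ in the limit, and no protocol has a smaller leading constant when $\rho\to0$ and $\rho\vartheta\to\infty$. For fixed $\epsilon$ and $\delta>0$, the optimal error is $\Theta(\vartheta)$. For pure privacy, the gap between the known bounds falls from order $\sqrt n$ to order $\log n$. The same characterization holds for arbitrary families of coalitions. Two questions remain: whether the noise can be generated in polynomial time, and whether pure privacy needs the logarithmic factor.

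## Appendix

### A. Proof of (1) and (2)

By [11, Theorem 3], $\vartheta$ is the smallest possible largest eigenvalue of a symmetric matrix $M$ with $M_{uv}=1$ whenever $u=v$ or $u,v$ are non-adjacent. For an optimal $M$, put

$$
Q_0=I+(\mathbf 1\mathbf 1^T-M)/\vartheta.
$$

This matrix has unit diagonal and the required zeros, and $\vartheta Q_0-\mathbf 1\mathbf 1^T=\vartheta I-M\succeq0$. Hence $Q=(Q_0+\gamma I)/(1+\gamma)$ is positive definite, and $\mathbf 1\mathbf 1^T\preceq(1+\gamma)\vartheta Q$. Evaluating both quadratic forms at $Q^{-1}\mathbf 1$ gives (1).

By [11, Theorem 5], there are unit vectors $d$ and $b_v$, with $b_u\perp b_v$ for adjacent $u,v$, such that $\sum_v\langle d,b_v\rangle^2=\vartheta$. Put $w_v=\langle d,b_v\rangle^2$. The $b_v$ in a clique are orthonormal, so their weights sum to at most one.

The vectors $b_v\otimes e_v$ are pairwise orthogonal and have norm at most one. Bessel's inequality for $d\otimes f$ gives $\sum_vw_v\langle f,e_v\rangle^2\le\|f\|^2$. The Cauchy–Schwarz inequality then gives (2).

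### B. Proof of (6)

Let $\psi$ be the density of $\mathcal N(\mu,\sigma^2)$ conditioned on $[-B,B]$. Let $k(z)=k_0(1-|z|/B)_+$ be the probability of keeping the noise, where $0\le k_0\le1-p$. Then

$$
h=(\psi k)^\circ+\frac bL,\qquad b=1-\int\psi k\ge p.
$$

We find $\omega\ge0$ such that

$$
\left|(\psi k)^\circ(y)-\omega\varphi^\circ(y-\mu)\right|\le4/B\quad\text{for all }y. \tag{16}
$$

Since $4/B\le\eta p/L$, this gives the bounds on $r$ in (6). Then $r\ge0$ and $\int h=1$ imply $\omega\le1$.

We use the fact that every nonnegative unimodal function satisfies $F^\circ\le\sup F+L^{-1}\int F$. Indeed, every term of the sum except the largest is at most the average of $F$ over an adjacent interval of length $L$, and these intervals can be chosen disjoint. Recall also that $B\ge L\ge\sigma$.

Suppose first that $|\mu|\le B$. Then $C=\int_{-B}^B\varphi(z-\mu)\,dz\ge1/3$, and $\psi(z)k(z)=\varphi(z-\mu)k(z)/C$ on the whole line. Take $\omega=k(\mu)/C$. The function $k$ is $(1/B)$-Lipschitz, so

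$$
|\psi(z)k(z)-\omega\varphi(z-\mu)|\le\frac3B\,|z-\mu|\,\varphi(z-\mu).
$$

The function $|t|\varphi(t)$ is the sum of two unimodal functions, each with supremum at most $1/4$ and integral at most $0.4\sigma$. The left-hand side of (16) is thus at most $(3/B)\cdot2\cdot0.65<4/B$.

Suppose next that $\mu>B$; the case $\mu<-B$ is symmetric. Take $\omega=0$, and let $\Psi(t)=\psi(B-t)$ for $t\ge0$. Since $k(B-t)\le t/B$, it suffices to bound the periodization of $t\Psi(t)$. This function is log-concave and hence unimodal. The density $\Psi$ is nonincreasing, so $t\Psi(t)\le1$. The ratio $\Psi/\varphi$ is also nonincreasing on $t\ge0$, so $\int t\Psi(t)\,dt$ is at most the half-normal mean, which is below $\sigma$. The left-hand side of (16) is thus at most $2/B$.

### C. Proof of the measurability used in (11)

Let $I$ consist of the inputs and randomness of the nodes in $N_u$, and let $O$ consist of those of the coalition against $u$. Let $\Pi$ be the record of all messages between these two groups, including broadcasts.

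Initially $I$ and $O$ are independent. Each new message in $\Pi$ is a function of the earlier messages and of just one of $I$ and $O$. By induction, $I$ and $O$ are conditionally independent given any finite number of rounds of $\Pi$. By martingale convergence, they are conditionally independent given all of $\Pi$.

The field $\mathcal F_u$ is generated by $\Pi$, $O$, and the inputs of $N_u\setminus\{u\}$. Hence

$$
m_u=\mathbb E\big[x_u-t_u\mid\Pi,\ (x_i)_{i\in N_u\setminus\{u\}}\big].
$$

This is a function of the joint view of the nodes in $N_u$. If $N_u\cap N_v=\emptyset$, all of those nodes belong to the coalition against $v$. Thus $m_u$ is $\mathcal F_v$-measurable.

## References

[1] C. Dwork, F. McSherry, K. Nissim, and A. Smith, "Calibrating noise to sensitivity in private data analysis," in *Proc. TCC*, 2006.

[2] A. Beimel, K. Nissim, and E. Omri, "Distributed private data analysis: Simultaneously solving how and what," in *Proc. CRYPTO*, 2008.

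[3] T.-H. H. Chan, E. Shi, and D. Song, "Optimal lower bound for differentially private multi-party aggregation," in *Proc. ESA*, 2012.

[4] B. Ghazi, R. Kumar, P. Manurangsi, and S. Wang, "Differential privacy on trust graphs," in *Proc. ITCS*, 2025.

[5] C. Dwork, K. Kenthapadi, F. McSherry, I. Mironov, and M. Naor, "Our data, ourselves: Privacy via distributed noise generation," in *Proc. EUROCRYPT*, 2006.

[6] C. Sabater, A. Bellet, and J. Ramon, "An accurate, scalable and verifiable protocol for federated differentially private averaging," *Machine Learning*, vol. 111, 2022.

[7] Y. Allouah, A. Koloskova, A. El Firdoussi, M. Jaggi, and R. Guerraoui, "The privacy power of correlated noise in decentralized learning," in *Proc. ICML*, 2024.

[8] M. Hirt and U. Maurer, "Player simulation and general adversary structures in perfect multiparty computation," *Journal of Cryptology*, vol. 13, 2000.

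[9] R. Soltani, D. Goeckel, D. Towsley, B. A. Bash, and S. Guha, "Covert wireless communication with artificial noise generation," *IEEE Transactions on Wireless Communications*, vol. 17, 2018. arXiv:1709.07096.

[10] U. Maurer, "Secure multi-party computation made simple," *Discrete Applied Mathematics*, vol. 154, 2006.

[11] L. Lovász, "On the Shannon capacity of a graph," *IEEE Transactions on Information Theory*, vol. 25, 1979.

[12] A. McGregor, I. Mironov, T. Pitassi, O. Reingold, K. Talwar, and S. Vadhan, "The limits of two-party differential privacy," in *Proc. FOCS*, 2010.

[13] M. Bun and T. Steinke, "Concentrated differential privacy: Simplifications, extensions, and lower bounds," in *Proc. TCC*, 2016.

[14] F. Juhász, "The asymptotic behaviour of Lovász' $\vartheta$ function for random graphs," *Combinatorica*, vol. 2, 1982.
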